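# K-independent percolation on trees: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu & Temmel gave formulas, in terms of the branching number, for the two critical values of percolations on a tree with dependence range $k$ along downrays and $s$ between branches. We prove their two universal bounds for all $k$ and $s$. We prove that the bounds are tight if $s\ge 2k$ (sites) or $s\ge 2k-1$ (bonds). A one-step induction replaces Shearer's measure, the percolation kernel and the second moment method. The restriction on $s$ is missing from the original statement, and it is necessary: for every other pair $(k,s)$, both formulas fail on regular trees of large degree.

**MSC 2020:** 60K35, 82B43, 05C05.

## 1 Introduction

Suppose that we know only the density of a percolation on a tree and the range of its dependence. Which densities force an infinite cluster, and which exclude one? The answer consists of two thresholds, $p_{max}$ and $p_{min}$.

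Lyons [6] showed that for independent percolation both equal the reciprocal of the branching number. Balister & Bollobás [1] computed them for $1$-independent bond percolation. Mathieu & Temmel [7] stated formulas for site and bond percolation of every range $k$, and more generally for rooted percolations with range $k$ along downrays and range $s$ between branches.

The theorem of [7] cannot be proved as printed, because it is false for some parameters. Example 7 refutes it in a few lines. We know of no earlier record of this error.

Section 3 states what is true. The two universal bounds of [7] always hold, and we prove the formulas for exactly those pairs $(k,s)$ for which they hold on all trees. The proof occupies sections 4.2 to 4.5. Its core is a single application of Bonferroni's inequality, in (7). Apart from the standard description (1) of the branching number, it uses no earlier result on percolation. Sections 4.6 and 4.7 deal with the false cases and are not needed for the proof.

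## 2 Setup and previous results

Let $\mathbb T=(V,E)$ be an infinite, locally finite tree with root $o$. Write $|v|$ for the level of $v$, $\mathbb T^v$ for the subtree rooted at $v$, and $D_j(v)$ for the set of descendants exactly $j$ levels below $v$. The last common ancestor of $v$ and $w$ is $v\wedge w$. *Downpaths* and *downrays* are finite and infinite paths that start anywhere and move away from the root. A *cutset* is a finite set of vertices meeting every downray from $o$.

A *$\lambda$-flow* is a function $f$ on $V$ with $0\le f(v)=\sum_{w\in D_1(v)}f(w)\le\lambda^{-|v|}$. The *branching number* is
$$
b:=\sup\{\lambda\ge1:\text{a nonzero $\lambda$-flow exists}\}
=\sup\Big\{\lambda\ge1:\inf_{\Pi\text{ cutset}}\sum_{v\in\Pi}\lambda^{-|v|}>0\Big\}.\tag{1}
$$
The two expressions agree by max-flow min-cut and do not depend on $o$ [6]. As in [7], we take $b$ finite.

A site percolation $Z=(Z_v)_{v\in V}$ has *parameter* $p$ if $\mathbb P(Z_v=1)=p$ for all $v$. We always write $q:=1-p$. It *percolates* if an infinite open cluster, or equivalently an open downray, exists with positive probability.

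Call two vertices *far* if their distance exceeds $k$ when they lie on a common downray, and exceeds $s$ when they do not. The percolation is *$k,s$-independent* if $Z_S$ and $Z_{S'}$ are independent whenever every vertex of $S$ is far from every vertex of $S'$. Pairwise far sets then carry mutually independent states. The case $s=k$ is ordinary *$k$-independence*. The critical values are
$$
\begin{aligned}
p_{max}^{k,s}(V)&:=\inf\{p:\text{for every root, every $k,s$-independent $Z$ with parameter $p$ percolates}\},\\
p_{min}^{k,s}(V)&:=\inf\{p:\text{for some root, some $k,s$-independent $Z$ with parameter $p$ percolates}\}.
\end{aligned}
$$

The bond values $p_{max}^{k,s}(E)$ and $p_{min}^{k,s}(E)$ are defined in the same way, with adjacent edges at distance $1$. Identify each edge with its lower endpoint. This preserves distances along downrays and increases all other distances by one. The state of $o$ has no effect on the existence of an open downray, so it may be dropped, or added independently. Hence
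$$
p_{max}^{k,s}(E)=p_{max}^{k,s+1}(V),\qquad p_{min}^{k,s}(E)=p_{min}^{k,s+1}(V).\tag{2}
$$

With the conventions $0^0=1$ and $1/0=\infty$, put
$$
G_k(b):=1-\max_{1\le\lambda\le b}\frac{\lambda-1}{\lambda^{k+1}}
=\begin{cases}1-\dfrac{b-1}{b^{k+1}}&\text{if } b\le\frac{k+1}{k},\\[2mm]
1-\dfrac{k^k}{(k+1)^{k+1}}&\text{if } b\ge\frac{k+1}{k}.\end{cases}
$$
The formulas under discussion are
$$
p_{min}^{k,s}=b^{-(k+1)},\qquad p_{max}^{k,s}=G_k(b).\tag{3}
$$

**Theorem 1** (Lyons [6]). *The formulas (3) hold for sites and bonds if $k=s=0$.*

**Theorem 2** (Balister & Bollobás [1]). *The formulas (3) hold for bonds if $k=s=1$.*

**Claim 3** (Mathieu & Temmel [7, theorems 3 and 4]). *The formulas (3) hold for sites and bonds, for all $k$ and $s$.*

Mathieu & Temmel report that they could not extend the inductive proof of theorem 2 to larger $k$. They instead develop Shearer's measure [8] on the $k$-th power of $\mathbb Z$, use its minimality to bound a percolation kernel, and apply the weighted second moment method with an energy estimate. For tightness they build three models by a procedure called tree fission. These models lack the independence claimed for them (see section 4.7).

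## 3 Main results

**Theorem 4.** *For all $k,s\in\mathbb N_0$, for sites and for bonds,*
$$
p_{min}^{k,s}\ge b^{-(k+1)},\qquad p_{max}^{k,s}\le G_k(b).\tag{4}
$$
*Both are equalities for sites if $s\ge2k$, and for bonds if $s\ge 2k-1$.*

A version with the single parameter $k$ holds if distances are measured by
$$d_o(v,w):=\max(|v|,|w|)-|v\wedge w|,$$
with edges again represented by their lower endpoints. Along downrays $d_o$ is the graph distance.

**Corollary 5.** *For every $k$, the formulas (3) give the critical values of the class of site, or bond, percolations in which sets at $d_o$-distance greater than $k$ are independent.*

For bonds and $k=1$ this is the class of theorem 2. The range of $s$ in theorem 4 cannot be enlarged:

**Theorem 6.** *Let $s<2k$ for sites, or $s<2k-1$ for bonds. Then both inequalities (4) are strict on every regular tree of sufficiently large degree.*

In particular, for ordinary $k$-independence claim 3 fails for sites when $k\ge1$ and for bonds when $k\ge2$. We do not determine the critical values in the range of theorem 6. The simplest failure can be checked at once.

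**Example 7.** Take a $1$-independent site percolation with $p\ge5/8$ on the $4$-regular tree, where $b=3$. Let $\theta_n$ be the infimum over $v\ne o$ of the probability that an open downpath with $n$ vertices starts at $v$. The subtrees of the three children of $v$ are at mutual distance $2$, so their states are independent. Thus
$$\theta_1=p,\qquad \theta_{n+1}\ge p-(1-\theta_n)^3 .$$
By induction $\theta_n\ge1/2$ for all $n$, and the model percolates. Hence $p_{max}^{1,1}(V)\le5/8$, whereas claim 3 gives $3/4$.

The new step in the proof of theorem 4 is to work upwards from a deep level, thinning each *connection event* until its probability equals a small value prescribed by a flow. Exact values supply both the lower and the upper bounds that the next step needs. Small values make the overlap between branches negligible.

Several ingredients are borrowed. Subtracting the probability of a closed vertex, after forgetting its neighbourhood, is the basic step of the local lemma [3, 8]. Flows and the first moment bound are used as in [6]. Köhler-Schindler & Sulser [4], following an idea of Tassion, thin *edges* to normalize path probabilities before a second moment argument for positively associated models. The closing rule in model 11 is the zero-one switch of [7, section 4.2], which goes back to Liggett, Schonmann & Stacey [5]. Models that are periodic in the level appear in [7] and [2]. Model 13 has the same law along a ray as the minimal model of [7]. Mathieu & Temmel also remark that the construction of [1] extends to bond models with $s\ge2k-1$.

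## 4 Proofs

### 4.1 Proof outline of theorem 4 and corollary 5

By (2) it suffices to treat sites. Fix any root. Proposition 10 gives $p_{max}^{k,s}\le G_k(b)$, and proposition 12 gives the reverse inequality for $s\ge2k$. Proposition 14 gives both statements about $p_{min}^{k,s}$. When $b=1$, the upper bounds say only that every model with $p=1$ percolates.

By lemma 9, the class in corollary 5 contains both of our models and is contained in the $k,2k$-independent class. So the same three propositions prove the corollary.

### 4.2 General tools

**Lemma 8.** *Let $0<\eta<1/b$ and $C<\infty$. If, for all $n$, every downpath with $n$ vertices is open with probability at most $C\eta^n$, then $Z$ does not percolate.*

*Proof.* Fix $u\in V$. By (1) there are cutsets $\Pi$ with $\sum_{v\in\Pi}\eta^{|v|}$ arbitrarily small. Once this sum is less than $\eta^{|u|}$, all of $\Pi$ lies at levels greater than $|u|$, so every downray from $u$ meets $\Pi$. The probability of an open downray from $u$ is then at most $C\eta^{-|u|}\sum_{v\in\Pi}\eta^{|v|}$. Hence it is zero. ∎

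Attach a path of $k$ auxiliary ancestors above $o$. Call $Z$ an *ancestral factor* if there are independent random variables $X_u$ such that each $Z_v$ is a function of the variables at $v$ and at its $k$ nearest ancestors.

**Lemma 9.** *In an ancestral factor, sets at $d_o$-distance greater than $k$ are independent. Every percolation with this property is $k,s$-independent for all $s\ge2k$.*

*Proof.* If $Z_v$ and $Z_w$ use a common variable, then $d_o(v,w)\le k$. If $d_o(v,w)\le k$, then the graph distance of $v$ and $w$ is at most $2k$, and at most $k$ if they lie on a common downray. ∎

### 4.3 Upper bound on $p_{max}^{k,s}$

**Proposition 10.** *If $p>G_k(b)$, then every $k,s$-independent site percolation with parameter $p$ has an open downray from $o$ with positive probability.*

*Proof.* By the definition of $G_k$ there are $\lambda\in(1,b)$ and $\varepsilon\in(0,1)$ with
$$
\lambda-\varepsilon\lambda^{2s+2}-q\lambda^{k+1}\ge1.\tag{5}
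$$
Take a nonzero $\lambda$-flow $f$ and put $m(v):=\varepsilon\lambda^{|v|}f(v)$. Then
$$
m(v)\le\varepsilon,\qquad\sum_{x\in D_j(v)}m(x)=\lambda^jm(v).
$$

Fix $n$. Let $(U_v)_{v\in V}$ be independent uniform variables on $[0,1]$, independent of $Z$. We construct events $A_v$ with $\mathbb P(A_v)=m(v)$, from level $n$ up to the root. At level $n$ put $A_v:=\{U_v\le m(v)\}$. For $|v|<n$ put
$$
A_v:=\{U_v\le t_v\}\cap\{Z_v=1\}\cap\bigcup_{w\in D_1(v)}A_w,\tag{6}
$$
where the constant $t_v\in[0,1]$ is still to be chosen.

Suppose that the events below $v$ have been constructed. Let $B_j(u)$ be the union of the $A_x$ over the vertices $x\in\mathbb T^u$ at level $\min(|u|+j,n)$. The union bound gives $\mathbb P(B_j(u))\le\lambda^jm(u)$. By (6), every child $w$ of $v$ satisfies
$$A_w\subseteq B_s(w),\qquad A_w\subseteq B_{k+1}(v).$$

The event $B_j(u)$ involves only uniform variables in $\mathbb T^u$ and states of descendants at least $j$ levels below $u$. (If $|u|+j\ge n$, it involves no states at all.) So $B_{k+1}(v)$ is independent of $Z_v$, and $B_s(w)$ is independent of $B_s(w')$ for distinct children $w,w'$ of $v$. Bonferroni's inequality and (5) give
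$$
\begin{aligned}
\mathbb P\Big(\{Z_v=1\}\cap\bigcup_wA_w\Big)
&\ge\sum_w\mathbb P(A_w)-\sum_{w\ne w'}\mathbb P(B_s(w))\,\mathbb P(B_s(w'))-q\,\mathbb P(B_{k+1}(v))\\
&\ge\lambda m(v)-\lambda^{2s+2}m(v)^2-q\lambda^{k+1}m(v)\\
&\ge m(v).
\end{aligned}\tag{7}
$$
Since $U_v$ is independent of the event on the left, some $t_v\in[0,1]$ gives $\mathbb P(A_v)=m(v)$. This completes the construction.

On $A_o$ an open downpath with $n$ vertices starts at $o$, and $\mathbb P(A_o)=\varepsilon f(o)>0$ does not depend on $n$. Let $n\to\infty$ and use local finiteness. ∎

### 4.4 Lower bound on $p_{max}^{k,s}$

One model covers both cases in the formula for $G_k$.

**Model 11.** Let $\xi,\rho\in(0,1)$ and $N\in\mathbb N$. Put $x_j:=\max(\xi,\rho^j)$ for $j\ge0$ and $x_j:=1$ for $j<0$. Cut the tree into *slabs* of $N$ consecutive levels, so that $v$ has depth $j(v):=|v|\bmod N$ in its slab. Let the $X_v$ be independent Bernoulli variables with parameters $x_{j(v)}$. Declare $v$ closed if and only if $X_v=0$ and $X_u=1$ for each of the $\min(j(v),k)$ nearest ancestors $u$ of $v$.

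**Proposition 12.** *If $p<G_k(b)$, then some ancestral factor with parameter $p$ does not percolate.*

*Proof.* Substituting $x=1/\lambda$ in the definition of $G_k$ shows that $x^k(1-x)<q$ on $[1/b,1]$. By continuity we can choose $\xi\in(0,1/b)$ and $\rho\in(0,1)$ with
$$\rho^{-k^2}x^k(1-x)\le q\qquad\text{for all }x\in[\xi,1].$$
We have $x_{j-i}\le\rho^{-k}x_j$ for $1\le i\le k$. So in model 11 a vertex of depth $j$ is closed with probability
$$(1-x_j)\prod_{i=1}^kx_{j-i}\le\rho^{-k^2}x_j^k(1-x_j)\le q .$$

Consider a downpath running from the top to the bottom of a slab. If $X$ vanishes somewhere on it, then the first vertex where this happens is closed. So the path is open with probability at most
$$\prod_{j=0}^{N-1}x_j\le K\xi^N,\qquad K:=\prod_{j\ge0}\frac{x_j}{\xi}.$$
Here $K$ is finite, because $x_j=\xi$ for large $j$. Fix $\eta\in(\xi,1/b)$ and choose $N$ with $K\xi^N\le\eta^N$.

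Different slabs are independent, and a downpath with $n$ vertices crosses at least $n/N-2$ of them. It is therefore open with probability at most $\eta^{n-2N}$, and lemma 8 excludes percolation. Finally, close further vertices by independent coins, with level-dependent probabilities, to make the parameter exactly $p$. The result is still a nonpercolating ancestral factor. ∎

### 4.5 Determining $p_{min}^{k,s}$

**Model 13.** Let the $X_u$ be independent Bernoulli variables with parameter $p^{1/(k+1)}$. Let $Z_v$ be the product of the variables at $v$ and at its $k$ nearest ancestors. This is an ancestral factor with parameter $p$.

**Proposition 14.** *If $p<b^{-(k+1)}$, then no $k,s$-independent site percolation with parameter $p$ percolates. If $p>b^{-(k+1)}$, then model 13 percolates.*

*Proof.* A downpath with $n$ vertices contains $\lceil n/(k+1)\rceil$ pairwise far vertices. It is thus open with probability at most $p^{n/(k+1)}$, and lemma 8 gives the first statement.

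In the second case $p^{1/(k+1)}>1/b=G_0(b)$. By proposition 10 with $k=s=0$, with positive probability $X$ equals $1$ along some downray from $o$. That downray is $Z$-open from level $k$ on. ∎

This completes the proof of theorem 4 and corollary 5.

### 4.6 Strict inequalities for $s<2k$

We now prove theorem 6. By (2) we may again treat sites. Let $k\ge1$ and $s<2k$, and let $\mathbb T$ be $(d+1)$-regular with $d\ge2$, so that $b=d$. All vertices considered in this section are different from $o$ and hence have $d$ children. The source of the failure is the following property.

> **(I)** For every $v$, the $d$ sets $\{x\in\mathbb T^w:|x|\ge|v|+k\}$, $w\in D_1(v)$, carry independent states.

It holds because these sets lie in different branches, at mutual distance $2k>s$.

**Proposition 15.** *For large $d$ we have $p_{max}^{k,s}(V)<G_k(d)$.*

*Proof.* Put $\lambda:=(k+1)/k$ and fix $q$ with $(\lambda-1)/\lambda^{k+1}<q<(\lambda-1)/\lambda^k$. Then $p<G_k(d)$. Choose first $\varepsilon>0$ small and then $d$ large, so that
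$$
\lambda\varepsilon-\lambda^{2k}\varepsilon^2-\lambda^k(q\varepsilon+d^{-1/2})\ge\varepsilon.\tag{8}
$$
Let $Z$ be $k,s$-independent with parameter $p$. Mark each vertex with probability $\lambda/d$, independently of everything else. Repeat the construction (6) with target probability $\varepsilon$ at every vertex, taking the union of the events $A_w':=A_w\cap\{w\text{ is marked}\}$ in place of the $A_w$. Each $A_x$ involves only marks strictly below $x$. In the step at $v$ we therefore have $\sum_w\mathbb P(A'_w)=\lambda\varepsilon$.

Put $j:=\min(k,n-|v|)$. For a child $w$ of $v$, let $C_w$ be the event that, for some $x\in D_{j-1}(w)$, the event $A_x$ occurs and all $j$ vertices from $w$ to $x$ are marked. Then $A'_w\subseteq C_w$ and $\mathbb P(C_w)\le\lambda^k\varepsilon/d$. The events $C_w$ are independent: for $j=k$ this follows from (I), and for $j<k$ they involve no states.

For the same reason, $Y:=d^{-j}\sum_{x\in D_j(v)}\mathbf 1_{A_x}$ is an average of $d$ independent $[0,1]$-valued variables with mean $\varepsilon$. Hence $\mathbb E|Y-\varepsilon|\le d^{-1/2}$, and
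$$\sum_w\mathbb P(\{Z_v=0\}\cap C_w)\le\lambda^j\,\mathbb E[Y\mathbf 1_{Z_v=0}]\le\lambda^k(q\varepsilon+d^{-1/2}).$$
By Bonferroni's inequality, $\mathbb P(\{Z_v=1\}\cap\bigcup_wA'_w)$ is at least the left side of (8). So the construction succeeds for every $n$, and $Z$ percolates. ∎

**Proposition 16.** *For large $d$ we have $p_{min}^{k,s}(V)>d^{-(k+1)}$.*

*Proof.* Put $p_0:=d^{-(k+1)}$ and take $d$ so large that $p_0(d/4)^d\ge2$. Let $Z$ be $k,s$-independent with parameter $p\in[p_0,2p_0]$. A downpath with $k+2$ vertices has independent endpoints, so it is open with probability at most $p^2$. Call it *deficient* if this probability is at most $(1-\delta)p^2$, where $\delta:=p_0^{d+1}$.

We first find a deficient path at bounded depth below every vertex. Let $H_j(w)$ be the event that $D_j(w)$ contains an open vertex. Then $p_0\le\mathbb P(H_{k-1}(w))\le2d^{-2}$. Let $\sigma(u)$ be the sum and $\gamma(u)$ the geometric mean of these probabilities over the children $w$ of $u$. As $\sigma(u)\le1$, property (I) and Bonferroni's inequality give
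$$\mathbb P(H_k(u))\ge\sigma(u)/2\ge d\gamma(u)/2 .$$

Start at any vertex, and move to a child as long as this more than halves $\gamma$. After at most $\log_2(1/p_0)$ steps we stop at a vertex $u$ whose children $w$ all satisfy $\gamma(w)\ge\gamma(u)/2$. By (I), and because $u$ is far from $D_{k+1}(u)$,
$$
\mathbb P\Big(\{Z_u=1\}\cap\bigcap_wH_k(w)\Big)\ge p\Big(\frac{d\gamma(u)}4\Big)^d\ge2\gamma(u)^d,
\qquad
\mathbb P\Big(\bigcap_wH_{k-1}(w)\Big)=\gamma(u)^d .
$$
So with probability at least $p_0^d$ the first event occurs and the second does not. In that case $u$ is open and some open $x\in D_{k+1}(u)$ has a closed parent. There are $1/p_0$ candidates for $x$, so for one of them this has probability at least $\delta$. The path from $u$ to that $x$ is deficient. Thus, with $L:=\lceil\log_2(1/p_0)\rceil+k+1$, every vertex starts a downpath with $L$ edges that contains a deficient path.

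Next let $v_1,\dots,v_n$ be a downpath containing $h$ deficient subpaths. For $i$ in a fixed residue class modulo $2k+2$, the subpaths $v_i,\dots,v_{i+k+1}$ are pairwise far, and there are at least $n/(2k+2)-3/2$ of them. In some class at least $h/(2k+2)$ of them are deficient. So the whole path is open with probability at most
$$p^{n/(k+1)-3}\beta^h,\qquad\beta:=(1-\delta)^{1/(2k+2)}<1 .$$

Sum this bound over the downpaths with $rL$ edges from a given vertex, one block of $L$ edges at a time. The expected number of open ones is at most
$$p^{-3}\big[p^{L/(k+1)}(d^L-1+\beta)\big]^r .$$
The constants $L$ and $\beta$ depend only on $k$ and $d$. The bracket is less than $1$ at $p=p_0$, and hence on an interval $[p_0,p_1]$ with $p_1>p_0$. Letting $r\to\infty$ excludes percolation on this interval. Proposition 14 excludes it for $p<p_0$. ∎

### 4.7 A comment on tree fission

The *tree fission* of a $\{0,1\}$-valued sequence $(\zeta_n)_{n\ge0}$ samples states from the root downwards. Each vertex $v$ is drawn, with fresh randomness, from the conditional law of $\zeta_{|v|}$ given that the earlier terms equal the states of its ancestors. Disjoint subtrees are then independent *conditionally* on their ancestors.

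In [7, sections 5.4.1 and 6] it is inferred that they are independent, and this is the faulty step. For example, let $\zeta_n=X_nX_{n+1}$ with independent Bernoulli($x$) variables $X_n$, where $0<x<1$. A child of the root is open with probability $x$ if the root is open, and with probability $x^2/(1+x)$ otherwise. Two children of the root are therefore positively correlated.

If tree fissions are admitted by definition, our argument gives the formulas without any restriction on $s$.

**Proposition 17.** *Enlarge the $k,s$-independent class by the tree fissions of all $k$-independent sequences with parameter $p$. Then (3) holds for all $k$ and $s$.*

*Proof.* Fission preserves the law along downrays. So the first part of proposition 14 still applies. Likewise, the model of proposition 12 has the same law along every downray from $o$, and the fission of that law does not percolate.

Put $a_n:=\mathbb P(\zeta_0=\dots=\zeta_{n-1}=1)$, with $a_n:=1$ for $n\le0$. The cluster of the root in a fission has the same law as in independent percolation with parameter $a_{n+1}/a_n$ at level $n$. By monotonicity and proposition 10 with $k=s=0$, the fission percolates if $p>0$ and $\inf_{n\ge1}a_{n+1}/a_n>1/b$.

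For the law of model 13 along a ray this ratio is $p^{1/(k+1)}$, which settles $p_{min}$. If $p>G_k(b)$, take $\lambda\in(1,b)$ as in (5). For any $k$-independent sequence, induction on $n$ gives
$$a_{n+1}\ge a_n-qa_{n-k}\ge(1-q\lambda^k)a_n\ge a_n/\lambda .$$
So every fission percolates, and proposition 10 covers the rest of the class. ∎
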